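# A∞-structures on bipartite configurations of circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekili and Perutz showed that the A∞-structures on the Floer cohomology algebra of two circles meeting once are classified by two parameters $(m^6,m^8)$. We solve the same problem for configurations with an arbitrary simple bipartite intersection graph. Apart from three small graphs whose answer is known, the moduli space is an explicit affine scheme, defined by algebraic versions of the Weierstrass and Fay identities. We determine its dimension and components for all trees other than stars. For graphs without twin vertices, we show that the nondegenerate structures correspond to weighted square-tiled surfaces.

## 1. Results

Let $k$ be a field in which 6 is invertible. Let $\Gamma$ be a finite connected bipartite graph with at least one edge and no multiple edges. Write $u\sim v$ for adjacency. Put $\epsilon_v=1$ for black vertices and $\epsilon_v=-1$ for white vertices.

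The graded algebra $A_\Gamma$ has the following basis:

- orthogonal idempotents $1_v$;
- elements $\theta_v\in 1_vA_\Gamma1_v$ of degree 1;
- for $u\sim v$, an element $a_{uv}\in1_uA_\Gamma1_v$, of degree 1 if $u$ is black and degree 0 if $u$ is white.

We set $a_{uv}a_{vu}=\theta_u$. All other products of the $a$'s and $\theta$'s vanish. This is the zigzag algebra of a $\Gamma$-configuration of 1-spherical objects, such as circles plumbed along $\Gamma$. For a single edge it is the algebra $A$ of [LP1].

For a commutative $k$-algebra $R$, let $\mathcal M_\Gamma(R)$ be the set of gauge equivalence classes of minimal $R$-linear A∞-structures on $A_\Gamma\otimes R$ with the given $m_2$ and with strict units $1_v$. The group $\mathbb G_m$ acts by $m_n\mapsto\lambda^{n-2}m_n$.

### Previous results

- Lekili and Perutz [LP1] classified the structures for $\Gamma=K_{1,1}$ by $(m^6,m^8)\in\mathbb A^2$. They gave an arithmetic refinement in [LP2].
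- Lekili and Polishchuk [LPo1] treated all stars $K_{1,n}$, obtaining moduli of $n$-pointed genus one curves. For $n=1,2,3$ these are affine spaces with weights $(4,6)$, $(2,3,4)$ and $(1,2,2,3)$. For $n\ge3$ they allow any characteristic.
- Lekili–Ueda [LU] and Habermann [H] studied the analogous problem for algebras attached to invertible polynomials, including Dynkin types. I claim no novelty for the Dynkin answers below.
- Two vertices joined by several edges were studied in [P2] and [LPo2]. That case is disjoint from ours.

To my knowledge, no classification was known for general trees or for general graphs with cycles.

### The new results

A *4-cycle* is a tuple $(v,x,u,y)$ of distinct vertices with $v\sim x\sim u\sim y\sim v$. Define a weighted commutative $k$-algebra $\mathcal O_\Gamma$ with the following generators.

- **Weight 1:** $\omega^v_{xyz}$, for neighbours $x,y,z$ of $v$. It is alternating in $x,y,z$ and satisfies $\omega^v_{xyz}=\omega^v_{oxy}+\omega^v_{oyz}+\omega^v_{ozx}$ for all $o\sim v$.
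- **Weight 2:** $\wp^v_{xy}=\wp^v_{yx}$, for distinct neighbours $x,y$ of $v$.
- **Weight 1:** $f(v,x,u,y)=-\epsilon_vf(x,u,y,v)$, for each 4-cycle.
- **Weight 2:** $g(v,x,u,y)=g(x,u,y,v)$, for each 4-cycle.

Set $f=0$ on tuples that are not 4-cycles. The relations are

$$(\omega^v_{xyz})^2=\wp^v_{xy}+\wp^v_{yz}+\wp^v_{zx},\tag{R1}$$

$$\wp^v_{xu}-\wp^u_{vy}=\epsilon_v\,f(x,v,u,y)\,f(y,u,v,x),\tag{R2}$$

$$g(v,x,u,y)=\omega^v_{xyz}\,f(v,x,u,y)+f(v,x,u,z)\,f(v,z,u,y),\tag{R3}$$

$$\sum_{i=0}^2f(v_i,v_{i+1},v_{i+2},v_{i+3})\,f(v_{i+3},v_{i+4},v_{i+5},v_i)=0.\tag{R4}$$

We impose (R1) for distinct neighbours $x,y,z$ of $v$, and (R2) for paths $x\sim v\sim u\sim y$ on four distinct vertices. We impose (R3) for 4-cycles $(v,x,u,y)$ and neighbours $z\ne x,y$ of $v$. We impose (R4) for cycles $(v_i)_{i\in\mathbb Z/6}$ on six distinct vertices.

**Theorem 1.** *If $\Gamma$ is not $K_{1,1}$, $K_{1,2}$ or $K_{1,3}$, there is a $\mathbb G_m$-equivariant isomorphism of functors*
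$$\mathcal M_\Gamma\cong\operatorname{Spec}\mathcal O_\Gamma .$$
*The coordinates are read off from $m_3$ and $m_4$.*

Together with the three known cases, this completes the classification for all simple bipartite graphs. In particular, for the graphs of Theorem 1, the parameters $(m^6,m^8)$ of every edge are polynomials in $\omega,\wp,f,g$.

The notation comes from the following solution for complete bipartite graphs over $\mathbb C$, which is not used in the proofs. Choose generic numbers $s_v$ and write $s_{xy}=s_x-s_y$. Using the Weierstrass functions, put
$$\omega^v_{xyz}=\zeta(s_{xy})+\zeta(s_{yz})+\zeta(s_{zx}),\qquad \wp^v_{xy}=\wp(s_{xy}).$$
For a 4-cycle $(v,x,u,y)$ with $v$ black, set $a=s_{vu}$, $b=s_{xy}$ and
$$f=\frac{\sigma(a+b)}{\sigma(a)\sigma(b)},\qquad g=\big(\zeta(a)+\zeta(b)-\zeta(a+b)\big)f .$$
Then (R1)–(R3) are classical addition formulas and (R4) is Fay's identity. The link between Fay's identity and triple products is due to Polishchuk [P1].

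We solve the equations in two large classes of graphs. For a non-leaf $v$, let $i_v$ be the number of its non-leaf neighbours and $\ell_v$ the number of its leaf neighbours.

**Theorem 2.** *Suppose that $k$ is algebraically closed, and that $\Gamma$ has no 4-cycle and is not a star. Put $N=\prod_v(i_v-1)!\,i_v^{\ell_v}$, where $v$ runs over the non-leaves. Then $\mathcal M_\Gamma$ is reduced, has $\lceil N/2\rceil$ irreducible components, and has dimension*
$$1+\sum_v\max(\ell_v-1,0).$$
*If all $\ell_v\le1$, there are exactly $\lceil\frac12\prod_v(\deg v-1)!\rceil$ nontrivial A∞-structures up to gauge equivalence and rescaling.*

Two distinct vertices are *twins* if they have the same neighbours. A *ribbon structure* is a cyclic order on the neighbours of each vertex. A *tile* is a 4-cycle $(v,x,u,y)$, with $v$ black, such that $y$ immediately follows $x$ at both $v$ and $u$, and $u$ immediately follows $v$ at both $x$ and $y$.

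**Theorem 3.** *Suppose that $\Gamma\neq K_{1,1}$ has no twins. Then all the $\wp^v_{xy}$ equal a single function $p$ on $\mathcal M_\Gamma$. The $k$-points with $p=1/12$ are in bijection with pairs consisting of a ribbon structure and an arbitrary function from its tiles to $k$.*

Over an algebraically closed field, every point with $p\ne0$ can be rescaled to have $p=1/12$.

A ribbon structure defines a square-tiled surface: take one square for each edge, and glue horizontally by the black orders and vertically by the white orders. Tiles are its vertices of cone angle $2\pi$. Thus Theorem 3 recovers a surface from an abstract A∞-structure. I do not prove here that the structure is the one coming from the Fukaya category of that surface.

From now on, $\Gamma$ satisfies the hypothesis of Theorem 1.

## 2. The dual description

We use the curved bar construction [Po]. Its use for zigzag algebras follows the approach taken in Calabi–Yau dimension two in [EL, LW].

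Let $F$ be the completed path algebra over $R$ with an *arrow* $[uv]$ for each ordered pair $u\sim v$ and a *loop* $t_v$ at each vertex. These letters are dual to $a_{uv}$ and $\pm\theta_v$. Their degrees are $|t_v|=0$ and $|[uv]|=1-|a_{uv}|$, so that $(-1)^{|[uv]|}=\epsilon_u$.

Write $[v_0v_1\dots v_n]=[v_0v_1]\cdots[v_{n-1}v_n]$ and $F_\circ=\bigoplus_v1_vF1_v$. Commutators are graded. Derivations and automorphisms are continuous and linear over the idempotents.

A strictly unital A∞-structure is equivalent to a degree 1 derivation $d$ of $F$ and a degree 2 element $h\in F_\circ$ satisfying
$$d^2=[h,\cdot\,],\qquad dh=0.\tag{1}$$
The element $h$ records the components of the $m_n$ along the units, and $d$ records the other components.

The *weight* of a monomial is its number of letters minus its degree. Decompose $d=d_0+d_1+\cdots$ and $h=h_2+h_3+\cdots$ by weight. The weight $w$ terms encode $m_{w+2}$. We choose the signs of the $t_v$ so that the given product corresponds to
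$$d_0[uv]=0,\qquad d_0t_v=\mu_v:=\epsilon_v\sum_{u\sim v}[vuv].$$

A gauge transformation is a pair $(\alpha,\phi)$. Here $\alpha\in F_\circ$ has degree 1, and $\phi$ is a degree 0 automorphism equal to the identity plus terms of positive weight. It acts by
$$d'=\phi d\phi^{-1}+[\alpha,\cdot\,],\qquad h'=\phi h+\phi d\phi^{-1}\alpha+\alpha^2 .$$

In positive weights, the normalized Hochschild complex is
$$C^n=F_\circ^n\oplus\operatorname{Der}^{n-1}F,\qquad \delta(z,D)=\big(d_0z,\ [z,\cdot\,]-[d_0,D]\big).$$
Write $HH^n_w$ for its cohomology in weight $w$. Each $C^n_w$ is obtained from a finite-dimensional $k$-vector space by tensoring with $R$. Vanishing of $HH^n_w$ can therefore be checked over $k$.

We use three standard facts. The first two are the obstruction theory used in [LP1].

**(O1)** Two structures that agree in weights below $w$ differ in weight $w$ by a cocycle in $C^2_w$. A gauge transformation with leading term $(\alpha,\xi)\in C^1_w$ leaves lower weights unchanged and adds $\delta(\alpha,\xi)$ in weight $w$. Every element of $C^1_w$ is such a leading term.

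**(O2)** If (1) holds in weights below $w$, the error in weight $w$ is a cocycle in $C^3_w$. If it is a coboundary, it can be removed by changing $(h_w,d_w)$.

**(O3)** For $s\in F_\circ^0$ of positive weight and $U=1+s$, the gauge transformation $(dU\cdot U^{-1},\operatorname{Ad}_U)$ fixes $(d,h)$. This follows by substitution. If $s$ has pure weight, the leading term is $(d_0s,[s,\cdot\,])$.

## 3. Vanishing in weights at least three

**Proposition 4.** *We have $HH^2_w=0$ for $w\ge3$. If $\Gamma$ is not Dynkin, then also $HH^3_w=0$ for $w\ge3$.*

Work over $k$. Filter $C$ in three steps. The graded pieces record the element $z$ (piece $j=0$), the values of $D$ on arrows ($j=1$), and the values of $D$ on loops ($j=2$). Each piece is a sum of complexes $(1_uF1_v,\pm d_0)$. In piece $j$ of $C^n_w$, every monomial has
$$2n-j\ \text{ arrows and }\ w-n+j\ \text{ loops}.\tag{2}$$

The complex $(F,d_0)$ is the cobar complex of $A_\Gamma$, so it computes Ext between the simple modules. Its loop-free cohomology is the preprojective algebra $\Pi$, the path algebra on the arrows modulo the $\mu_v$. Let $\Pi_m$ be the part of path length $m$.

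### Non-Dynkin graphs

For a connected non-Dynkin graph and any field, $\Pi$ is Koszul with matrix Hilbert series $(1-Mt+t^2)^{-1}$, where $M$ is the adjacency matrix [EE]. This has three consequences:

- The quadratic dual $A_\Gamma$ is Koszul, so all cohomology of $(F,d_0)$ is loop-free.
- $\Pi$ has graded global dimension two.
- For $m\ge0$, right multiplication by arrows gives exact sequences
$$0\to\Pi_{m-1}1_x\to\bigoplus_{y\sim x}\Pi_m1_y\to\Pi_{m+1}1_x\to0.\tag{3}$$

By (2), $HH^n_w=0$ for $w>n$. Moreover $HH^3_3$ embeds in the space of degree 3 elements $z\in\Pi$ with $[z,\Pi]=0$. Suppose that such a $z$ is nonzero.

Since $2z^2=[z,z]=0$, the kernel $J$ of left multiplication by $z$ on $\Pi$ is nonzero. It is a second syzygy, hence a graded projective right module. So it has a summand isomorphic to a shift of some $1_u\Pi$. As $Jz=0$, we get $1_uz=0$. The ideal $I=z\Pi=\Pi z$ therefore satisfies $I1_u=0$.

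The right module $L=\Pi/I$ is finitely presented. Hence, for large $m$, the sequences
$$L_{m-1}1_x\to\bigoplus_{y\sim x}L_m1_y\to L_{m+1}1_x\to0$$
are exact. They say that the bipartite quiver representation $L_m\to L_{m+1}$ is obtained from $L_{m-1}\to L_m$ by the Bernstein–Gelfand–Ponomarev reflections at all sources. These reflections kill the simple representations at sources and take every other indecomposable to an indecomposable [BGP].

Thus the number of indecomposable summands never increases. It drops whenever one of the left-hand maps has a kernel. So the sequences are short exact for large $m$. Comparing with (3) gives
$$\dim I_{m-1}1_x+\dim I_{m+1}1_x=\sum_{y\sim x}\dim I_m1_y\qquad(m\gg0).$$
Starting from $I1_u=0$ and using connectedness, we find $I_m=0$ for large $m$. A nonzero element of maximal length in $I$ is then killed by all arrows, contradicting (3). Hence $HH^3_3=0$.

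### Dynkin graphs

Let $\kappa$ be the Coxeter number. Our exclusions give $\kappa\ge5$.

By [BBK], the minimal resolution of the simple $A_\Gamma$-module $S_v$ is linear in homological degrees $0,\dots,\kappa-2$. The next syzygy is a simple module $S_{\nu v}$ placed in path length $\kappa$. In type $A$, the permutation $\nu$ is the flip of the diagram. It follows that the cohomology of $1_vF1_u$ with $l$ loops occurs only with $l(\kappa-2)+r$ arrows, where $0\le r\le\kappa-2$. Its dimension there is $\dim1_{\nu^lv}\Pi_r1_u$.

By (2), a contribution to $HH^2_w$ with $w\ge3$ requires $j=0$, $w=3$ and $\Gamma=A_4$ or $A_5$. In these cases the class of a cocycle $(z,D)$ is determined by the $d_0$-classes of $z_v=1_vz$ at the middle vertices $v$. Each of these classes lies in a one-dimensional space.

Choose a path $u\sim v\sim x\sim y$ with $y$ an end of the diagram, and put $b=[vxy]\,t_y\,[yxv]$. Every monomial of a $d_0$-boundary contains an arrow immediately followed by its reverse. So the coefficient of $b$ vanishes on boundaries.

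On the other hand, $d_0b=\pm[vxyxyxv]$. Modulo $\mu_x$ and $\mu_v$ this equals $\pm[vuv]^3$. That in turn vanishes modulo the relations at $u$ and, for $A_5$, at the end beyond $u$. Hence $d_0b=d_0b'$ for some $b'$ not involving $t_y$. The cycle $b-b'$ shows that the coefficient of $b$ detects the class of $z_v$.

The cocycle condition gives $z_u[uv]-[uv]z_v=d_0D[uv]$. Taking the coefficient of $[uv]b$ shows that $b$ has coefficient zero in $z_v$. This proves Proposition 4. ∎

## 4. Normal forms in weights one and two

For a polynomial $P(r,s,r')$, define $P\cdot[vuv]$ linearly by
$$r^as^br'^c\cdot[vuv]=t_v^a[vu]t_u^b[uv]t_v^c.$$
Similarly, put $r^as^b\cdot[vu]=t_v^a[vu]t_u^b$. For degree reasons,
$$d_wt_v=\epsilon_v\sum_uP_{vu}\cdot[vuv]$$
with $P_{vu}$ homogeneous of degree $w$.

Likewise, every $(\alpha,\xi)\in C^1_w$ has the form
$$\alpha=\sum_{v,u}\epsilon_v\,\alpha_{vu}\cdot[vuv],\qquad \xi t_v=\lambda_vt_v^{w+1},\qquad \xi[vu]=\gamma_{vu}\cdot[vu].$$
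Here $\alpha_{vu}$ and $\gamma_{vu}$ are homogeneous of degrees $w-1$ and $w$. Adding $\delta(\alpha,\xi)$ changes $P_{vu}$ by
$$(r'-r)\alpha_{vu}-\lambda_v\frac{r^{w+1}-r'^{\,w+1}}{r-r'}+\gamma_{vu}(r,s)+\gamma_{uv}(s,r').\tag{4}$$

**Lemma 5.** *Let $w\in\{1,2\}$, and suppose that $d_it_v=0$ for all $v$ and $0<i<w$. A gauge transformation of leading weight $w$ makes all $d_wt_v$ vanish. The leading terms that preserve this condition are exactly those with*
$$\lambda_v=0,\qquad\gamma_{uv}(s,r)=-\gamma_{vu}(r,s),\qquad\alpha_{vu}=\frac{\gamma_{vu}(r,s)-\gamma_{vu}(r',s)}{r-r'}.\tag{5}$$

*Proof.* Equation (1) gives $d_0d_wt_v+d_w\mu_v=[h_w,t_v]$. Sum over $v$ and pass to $F/[F,F]$. Since $\sum_v\mu_v$ is a sum of commutators, the class $\Psi$ of $\sum_vd_wt_v$ satisfies $d_0\Psi=0$.

The edge $vu$ contributes $\epsilon_v\psi_{vu}\cdot[vuv]$ to $\Psi$, where
$$\psi_{vu}(r,s)=P_{vu}(r,s,r)-P_{uv}(s,r,s)=-\psi_{uv}(s,r).$$
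Let $u\ne u'$ be neighbours of $v$. The terms of $d_0\Psi$ lying over the cyclic walk $(v,u,v,u')$ give
$$\frac{\psi_{vu}(r,s)-\psi_{vu}(r',s)}{r-r'}-\frac{\psi_{vu'}(r,s')-\psi_{vu'}(r',s')}{r-r'}=0.$$
The minus sign comes from exchanging the odd elements $[vuv]$ and $[vu'v]$.

Every edge has an endpoint of valence at least two. So $\psi_{vu}$ has no mixed monomials, and its coefficient $b_v$ of $r^w$ does not depend on $u$. Thus $\psi_{vu}=b_vr^w-b_us^w$.

By (4), $\psi_{vu}$ changes by $-(w+1)(\lambda_vr^w-\lambda_us^w)$. We first choose $\lambda$ to make $\psi=0$. We then choose $\gamma$ to make all $P_{vu}(r,s,r)$ vanish. Finally we choose $\alpha$ to make all $P_{vu}$ vanish.

If (4) vanishes, the change of $\psi$ forces $\lambda=0$. Setting $r'=r$ then gives the condition on $\gamma$, and the formula for $\alpha$ follows. The converse is immediate. ∎

A *closed 4-walk* is a tuple $\mathbf v=(v_0,v_1,v_2,v_3)$ of cyclically adjacent vertices, with repetitions allowed. Put $\rho\mathbf v=(v_1,v_2,v_3,v_0)$. Define functions $W,H$ on closed 4-walks by
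$$d_1[v_0v_3]=\sum_{v_1,v_2}W(\mathbf v)[v_0v_1v_2v_3],\qquad h_2=-\sum_{\mathbf v}\epsilon_{v_0}H(\mathbf v)[v_0v_1v_2v_3v_0].$$
Extend $W$ by zero to other tuples.

**Lemma 6.** *Triples $(d_1,d_2,h_2)$ that solve (1) in weights at most 2 and have $d_1t_v=d_2t_v=0$ correspond bijectively to pairs $(W,H)$ such that*
$$W(\rho\mathbf v)=-\epsilon_{v_0}W(\mathbf v)\tag{6}$$
*and, for every closed 6-walk $(v_i)_{i\in\mathbb Z/6}$,*
$$\sum_{i=0}^2W(v_i,\dots,v_{i+3})\,W(v_{i+3},\dots,v_{i+6})=\sum_{\substack{i\in\mathbb Z/6\\ v_i=v_{i+2}}}H(v_{i+2},\dots,v_{i+5}).\tag{7}$$

*Proof.* Write $\epsilon=\epsilon_{v_0}$. On loops, (1) says $d_1\mu_v=0$ and $d_2\mu_v=[h_2,t_v]$. The first equation is (6).

Let $K_i(\mathbf v)$ be the coefficient in $d_2[v_0v_3]$ of the path $[v_0v_1v_2v_3]$ with a loop inserted at $v_i$. The second equation says
$$K_0=H,\qquad \epsilon K_i(\mathbf v)+K_{i-1}(\rho\mathbf v)=0\ \ (i=1,2,3),\qquad K_3(\rho\mathbf v)=-\epsilon H(\mathbf v).$$
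For every $H$ it has the unique solution
$$(K_0,K_1,K_2,K_3)(\mathbf v)=\big(H(\mathbf v),\,-\epsilon H(\rho\mathbf v),\,-H(\rho^2\mathbf v),\,\epsilon H(\rho^3\mathbf v)\big).$$

The elements $d_1[uv]$ and $h_2$ contain no loops, so $d_0$ kills them. The only remaining equation is $d_1^2+d_0d_2-[h_2,\cdot\,]=0$ on arrows. Apply it to $[v_0v_5]$ and take the coefficient of $[v_0\dots v_5]$.

Abbreviating $v_i$ to $i$, the term $d_1^2$ contributes
$$W(0345)W(0123)+\epsilon W(0145)W(1234)-W(0125)W(2345).$$
By (6), this is $-\epsilon$ times the left side of (7).

Differentiating a loop in position $i=0,1,2,3$ produces the sign $\epsilon,-1,-\epsilon,1$ respectively. Hence $d_0d_2$ contributes $\epsilon$ times the terms $i=0,1,2,3$ on the right of (7). The commutator contributes $\epsilon$ times the terms $i=4,5$. ∎

For neighbours $x,y$ of $v$, put
$$c^v_{xy}=W(v,x,v,y),\qquad e^v_{xy}=H(v,x,v,y).$$
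By (6), $c^v_{xy}=-c^v_{yx}$ and $W(x,v,y,v)=-\epsilon_vc^v_{xy}$. Define
$$\omega^v_{xyz}=c^v_{xy}+c^v_{yz}+c^v_{zx},\qquad \wp^v_{xy}=\epsilon_vH(x,v,y,v).\tag{8}$$
On 4-cycles, define
$$f=W,\qquad g(v,x,u,y)=c^v_{xy}f(v,x,u,y)-\epsilon_vH(v,x,u,y).\tag{9}$$

Fix a neighbour $o_v$ of each vertex $v$. Call a solution as in Lemma 6 *normal* if
$$c^v_{o_vx}=0,\qquad e^v_{xx}=0,\qquad e^v_{xy}=e^v_{yx}.$$
An A∞-structure is *normal* if its part of weight at most 2 is a normal solution.

**Proposition 7.**

(a) *Every structure is gauge equivalent to a normal one.*

(b) *Gauge equivalent normal structures agree in weights at most 2.*

(c) *Formulas (8) and (9) identify normal solutions with $R$-points of $\operatorname{Spec}\mathcal O_\Gamma$.*

*Proof.* We first compute the effect of the leading terms (5).

In weight 1 they have $\gamma_{vu}=\beta_{vu}r-\beta_{uv}s$ and $\alpha_{vu}=\beta_{vu}$, with arbitrary scalars $\beta_{vu}$. They act by
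$$\Delta c^v_{xy}=\epsilon_v(\beta_{vx}-\beta_{vy}).\tag{10}$$

In weight 2 they have
$$\gamma_{vu}=\beta_{vu}r^2+\eta_{vu}rs-\beta_{uv}s^2,\qquad\alpha_{vu}=\beta_{vu}(r+r')+\eta_{vu}s,$$
with $\eta_{uv}=-\eta_{vu}$. From $\Delta h_2=d_0\alpha$ we obtain
$$\Delta e^v_{xx}=\eta_{vx},\qquad \Delta e^v_{xy}=\epsilon_v(\beta_{vx}-\beta_{vy})\quad(x\ne y).\tag{11}$$

In either weight $w$, if these changes vanish then $\beta_{vx}=\beta_v$ is independent of $x$, and $\eta=0$. The leading term is then the one in (O3), for the element $\sum_v\beta_vt_v^w$.

Next we record (7) for the walk $(v,x,v,y,v,z)$. Dropping the superscript $v$, it reads
$$-\epsilon_v(c_{xy}c_{yz}+c_{yz}c_{zx}+c_{zx}c_{xy})=e_{xy}+e_{yz}+e_{zx}+\epsilon_v(\delta_{xy}\wp_{yz}+\delta_{yz}\wp_{zx}+\delta_{zx}\wp_{xy}).\tag{12}$$
Here (8) is also used to define $\wp_{xx}$.

**(a)** Apply Lemma 5 in weight 1. Use (10) to make $c^v_{o_vx}=0$. Then apply Lemma 5 in weight 2.

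For $x=y=z$, equation (12) says $3(e^v_{xx}+e^x_{vv})=0$. So a choice of $\eta$ kills all the $e^v_{xx}$. For distinct $x,y,z$, the left side of (12) is symmetric. Hence the antisymmetric part of $e^v$ sums to zero around every triple, and so has the form $b_x-b_y$. It can be removed by (11).

**(b)** The weight 1 term of an equivalence between normal structures satisfies (5). By (10) and normality, $\beta_{vx}$ is independent of $x$. After composing with an automorphism (O3), we may assume that this term is zero.

The weight 2 term then satisfies (5). Normality forces the changes (11) to vanish, so this term is also of the form (O3). It therefore changes nothing in weight 2.

**(c)** Equation (7) is invariant under rotation of the walk. A closed 6-walk either has six distinct vertices or can be rotated to the form $(v,z,v,x,u,y)$. This leaves four types.

*Walks $(v,x,v,y,v,z)$.* The case $x=y=z$ of (12) holds by normality. The case of exactly two equal indices says
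$$2e^v_{xy}=\epsilon_v\big((c^v_{xy})^2-\wp^v_{xy}\big).\tag{13}$$
Thus $\wp$ is symmetric and determines $e$. Substituting (13) in the case of distinct indices gives exactly (R1).

*Walks $(v,x,v,u,y,u)$ with $x\ne u$ and $y\ne v$.* The terms $i=0,2$ on the left of (7) are $\pm c^v_{xu}c^u_{yv}$, and they cancel. What remains is
$$f(x,v,u,y)f(y,u,v,x)=\epsilon_u\wp^u_{vy}+\epsilon_v\wp^v_{ux}.$$
This is (R2).

*Walks $(v,z,v,x,u,y)$ with $(v,x,u,y)$ a 4-cycle.* By (6), the left side of (7) is
$$-\epsilon_v\big((c^v_{yz}+c^v_{zx})f(v,x,u,y)+W(v,x,u,z)W(v,z,u,y)\big).$$
If $z\neq x,y$, the right side is $H(v,x,u,y)$, and we obtain (R3). If $z=x$, the right side is $H(v,x,u,y)+H(x,u,y,v)$. Using $W(v,x,u,x)=\epsilon_vc^x_{vu}$, the equation becomes $g(v,x,u,y)=g(x,u,y,v)$. The case $z=y$ is a rotation of a walk of this last kind.

*Six distinct vertices.* Here (7) is (R4).

Conversely, a point of $\operatorname{Spec}\mathcal O_\Gamma$ determines $c^v_{xy}=\omega^v_{o_vxy}$. It then determines all of $W$ and $H$ through (6), (8), (9), (13) and $e^v_{xx}=0$. The four cases show that (7) holds. The two constructions are mutually inverse. ∎

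## 5. Proof of Theorem 1

Proposition 7 gives a map $\mathcal M_\Gamma(R)\to(\operatorname{Spec}\mathcal O_\Gamma)(R)$. It is natural in $R$ and $\mathbb G_m$-equivariant.

*Injectivity.* Suppose two structures agree in weights at most 2. By (O1) and Proposition 4, we can make them agree in weights $3,4,\dots$ successively. The product of the gauge transformations converges in the weight filtration.

*Surjectivity.* If $\Gamma$ is not Dynkin, (O2) and Proposition 4 extend every normal solution to all weights.

Suppose $\Gamma$ is Dynkin. It has a leaf $v$ whose neighbour $u$ has exactly one other neighbour $y$. Attach two new leaves $x,x'$ to $v$. Any point of $\operatorname{Spec}\mathcal O_\Gamma$ extends to the larger tree by
$$\omega^v=0,\qquad\wp^v_{xu}=\wp^v_{x'u}=\wp^u_{vy},\qquad\wp^v_{xx'}=-2\wp^u_{vy}.$$
Do this once in types $D$ and $E$, and at both ends in type $A$. The resulting tree has two branch vertices, so it is not Dynkin. Realize the extended point there, keeping the old choices $o_v$. Restricting to the full subcategory on the vertices of $\Gamma$ gives a normal structure with the required coordinates. ∎

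As a check, the equations give $\mathbb A^5$ for $K_{1,4}$ and $\mathbb A^6$ for $K_{1,5}$, in agreement with [LPo1].

## 6. Proof of Theorem 2

**Lemma 8.** *Suppose $\Gamma$ is not a star and the left sides of all relations (R2) vanish. Then all $\wp^v_{xy}$ with $x,y$ not both leaves are equal.*

*Proof.* Call an edge *inner* if neither endpoint is a leaf. For an inner edge $vu$, all the $\wp^v_{xu}$ and $\wp^u_{vy}$ have a common value. Adjacent inner edges share this value, and the inner edges form a connected graph. ∎

Suppose $\Gamma$ has no 4-cycles. Lemma 8 applies. Call the common value $p$ and put $\tau=3p$.

At each non-leaf $v$, choose $o_v$ to be a non-leaf. Number its other neighbours $1,2,\dots$, with the non-leaves first. Put $c^v_{ij}=\omega^v_{o_vij}$.

The relations (R1) involving $o_v$ give $\wp^v_{ij}=(c^v_{ij})^2-2p$. Eliminating $\wp$, we find that $\mathcal O_\Gamma$ is generated by $\tau$ and the antisymmetric $c^v_{ij}$. The relations at each $v$, for distinct indices, are
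$$c_{ij}c_{jl}+c_{jl}c_{li}+c_{li}c_{ij}=-\tau,\qquad c_{ij}^2=\tau\ \text{ unless $i,j$ are both leaves}.\tag{14}$$
The first relation deforms the Orlik–Terao relation of the braid arrangement, and the basis below is modelled on the usual one for that algebra.

**A spanning set.** Call a monomial *standard* if it is a power of $\tau$ times one factor for each pair $(v,j)$, chosen from
$$1,\qquad c^v_{ij}\ \ (i<j,\ i\text{ a non-leaf}),\qquad (c^v_{ij})^n\ \ (i<j,\ i\text{ a leaf},\ n\ge1).$$
Let $l$ be the last index at a vertex. The first relation in (14) reads
$$c_{il}c_{jl}=\tau+c_{ij}(c_{jl}-c_{il}).$$
Both relations thus lower the degree in the variables involving $l$. Induction on the number of indices shows that the standard monomials span $\mathcal O_\Gamma$.

**Families of points.** A *type* consists of the following choices at each non-leaf $v$: a linear order on its $i_v-1$ non-leaf indices, and an assignment of each leaf index to one of the $i_v$ gaps of that order. There are $N$ types.

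Given a type, choose $\sigma\in k^\times$. For each leaf choose $z_i\in k^\times$, with distinct values within each gap. Put $\tau=\sigma^2$. For two leaves in the same gap, put
$$c_{ij}=\sigma\,\frac{z_j+z_i}{z_j-z_i}.$$
For all other pairs, put $c_{ij}=\sigma$ if $i$ precedes $j$, and $c_{ij}=-\sigma$ otherwise.

These values satisfy (14). For three leaves in one gap, this is the addition formula for $\coth$. In every other case, one of the three indices precedes or follows both others, and the identity is immediate.

Each type therefore gives an irreducible family of points. Its dimension is
$$1+\sum_v\big(\ell_v-\#\{\text{occupied gaps at }v\}\big).\tag{15}$$

**Independence.** We claim that the standard monomials are linearly independent as functions on the union of these families. Suppose a linear combination vanishes there. Let $l$ be the last index at some vertex, and fix all choices not involving $l$. The relation takes the form
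$$b+\sum_{i\text{ non-leaf}}b_ic_{il}+\sum_{i\text{ leaf},\ n\ge1}b_{in}c_{il}^n=0.$$

If a leaf $i<l$ occurs, then $l$ is a leaf too. Place $l$ in the gap of $i$ and vary $z_l$. The pole at $z_l=z_i$ forces every $b_{in}$ to vanish. Next, moving $l$ across a non-leaf $i$ shows that $b_i=0$. Hence $b=0$ as well.

Induction on the number of indices reduces the claim to a polynomial in $\tau$ that vanishes on $k^\times$. Such a polynomial is zero, which proves the claim.

**Conclusion.** The algebra $\mathcal O_\Gamma$ embeds in the functions on the union of the families. So it is reduced and that union is dense. Maximizing (15) gives the dimension.

Reversing all orders, while replacing $\sigma$ by $-\sigma$ and $z_i$ by $z_i^{-1}$, gives the same points. Now consider the functions $c^v_{ij}c^{v'}_{i'j'}/\tau$ with $i,i'$ non-leaves. They are constant, equal to $\pm1$, on each family, and they determine its type up to this reversal. So families not related by reversal have disjoint closures in $\{\tau\ne0\}$. If $N>1$, reversal fixes no type. There are therefore $\lceil N/2\rceil$ components.

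Finally, suppose all $\ell_v\le1$. Then $N=\prod_v(\deg v-1)!$, and each family is a single $\mathbb G_m$-orbit. Since all weights are positive, its closure adds only the origin, which is the trivial structure. ∎

## 7. Proof of Theorem 3

### The function $p$

Let $(v,x,u,y)$ be a 4-cycle. The relations (R2) for the paths $(y,v,x,u)$ and $(y,u,x,v)$ have equal right sides. Hence $\wp^v_{xy}=\wp^u_{xy}$, and we may omit superscripts.

There are no twins. So after exchanging the names $x,y$ or $v,u$ if necessary, we can choose $v'\sim x$ with $v'\not\sim y$, and $x'\sim v$ with $x'\not\sim u$. Applying (R2) to paths with non-adjacent ends gives
$$\wp_{xy}=\wp_{vv'}=\wp_{uv'},\qquad\wp_{uv}=\wp_{xx'}.$$
If $x'\not\sim v'$, the path $(x',v,x,v')$ gives $\wp_{xx'}=\wp_{vv'}$. If $x'\sim v'$, the path $(u,x,v',x')$ gives $\wp_{xx'}=\wp_{uv'}$. In both cases $\wp_{xy}=\wp_{uv}$.

So all left sides of (R2) vanish. Two leaves with a common neighbour would be twins, so Lemma 8 shows that all $\wp$ equal one function $p$.

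### Rewriting the equations

Set $p=1/12$. Then (R1) says $\omega^v_{xyz}=\pm\frac12$. The relation $\omega^v_{o_vxy}=\frac12$ defines a tournament on the neighbours other than $o_v$. It is transitive, since a cyclic triple would give $\omega=\pm\frac32$. Thus solutions of (R1) are precisely ribbon structures, with $\omega^v_{xyz}=\frac12$ on cyclically ordered triples.

Write $[x,y]_v$ and $(x,y)_v$ for the closed and open arcs from $x$ to $y$ in the order at $v$. For a 4-cycle $(v,x,u,y)$ with $v$ black, put
$$f^{vu}_{xy}=f(v,x,u,y),\qquad q^{vu}_{xy}=g(v,x,u,y)+\tfrac12f(v,x,u,y).$$
Both are taken to be zero on other tuples. Then $f^{vu}_{xy}=q^{vu}_{xy}-q^{uv}_{yx}$, and passing from $(f,g)$ to $q$ is an invertible linear change of coordinates.

Relation (R2) becomes $f^{vu}_{xy}f^{vu}_{yx}=0$. Relation (R3) becomes
$$\begin{aligned}q^{vu}_{xy}&=f^{vu}_{xz}f^{vu}_{zy}&&\text{for }z\in(x,y)_v\cup(x,y)_u,\\ q^{vu}_{xy}&=f^{vz}_{xy}f^{zu}_{xy}&&\text{for }z\in(v,u)_x\cup(v,u)_y.\end{aligned}\tag{16}$$
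These equations are symmetric in upper and lower indices. We use that symmetry without further comment.

Call the 4-cycle *matched* if $[x,y]_v=[x,y]_u$ and $[v,u]_x=[v,u]_y$ as sets. Call it a *rectangle* if there are distinct vertices $v=v_0,\dots,v_a=u$ and $x=x_0,\dots,x_b=y$ such that the $x_j$ are consecutive neighbours of every $v_i$, and the $v_i$ are consecutive neighbours of every $x_j$. A rectangle is matched and consists of $ab$ tiles.

We prove that the solutions are exactly the following:

> (∗) The values of $q$ on tiles are arbitrary. On a rectangle, $q$ is the product of its values on the tiles of that rectangle. Elsewhere $q=0$.

This formula is modelled on the count of rectangles in [LPo2].

### Every solution satisfies (∗)

Suppose $q^{vu}_{xy}\ne0$. By (16), every $z\in(x,y)_v\cup(x,y)_u$ is a common neighbour of $v$ and $u$.

If such a $z$ also lay in $(y,x)_v\cup(y,x)_u$, then (16) would give $q^{uv}_{yx}=q^{vu}_{xy}\ne0$. All neighbours of $v$ and $u$ would then be common, so $v,u$ would be twins. Therefore the 4-cycle is matched.

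Now take any matched 4-cycle and any $z\in(x,y)_v$. The arcs $[z,x]$ and $[x,y]$ cover all neighbours, both at $v$ and at $u$. Since $v,u$ are not twins, the preceding paragraph forces $q^{uv}_{zx}=0$. Similarly $q^{uv}_{yz}=0$. So (16) reads
$$q^{vu}_{xy}=q^{vu}_{xz}q^{vu}_{zy}.$$

A matched 4-cycle whose open arcs are all empty is a tile. By induction on the sizes of the arcs, $q$ is supported on rectangles and is given on them by the product formula.

### Every function (∗) is a solution

The absence of twins gives
$$q^{vu}_{xy}q^{vu}_{yx}=0=q^{vu}_{xy}q^{uv}_{xy}.\tag{17}$$
For distinct neighbours $x,y,z$ of $v$, we also have
$$q^{vu}_{xz}q^{vu}_{zy}=\begin{cases}q^{vu}_{xy}&\text{if }z\in(x,y)_v,\\0&\text{otherwise}.\end{cases}\tag{18}$$
The first case is cutting and gluing of rectangles. In the second case, the two arcs would cover all neighbours of both $v$ and $u$, making them twins. The same identity holds with $uv$ in place of $vu$ as the upper index.

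Expanding $f^{vu}_{xy}f^{vu}_{yx}$ and using (17) proves (R2).

For (16), let $z\in(x,y)_v$; the case of $u$ is identical. Expand
$$f^{vu}_{xz}f^{vu}_{zy}=(q^{vu}_{xz}-q^{uv}_{zx})(q^{vu}_{zy}-q^{uv}_{yz}).$$
By (18), the first product is $q^{vu}_{xy}$ and the last is zero. Also by (18),
$$q^{uv}_{yz}=q^{uv}_{yx}q^{uv}_{xz},\qquad q^{uv}_{zx}=q^{uv}_{zy}q^{uv}_{yx}.$$
So the two mixed products vanish by (17). This proves (R3).

For (R4), write the 6-cycle as $(v_1,x_1,v_2,x_2,v_3,x_3)$ and abbreviate $q^{v_iv_j}_{x_lx_m}$ to $q^{ij}_{lm}$. Let $\pi$ add 1 modulo 3 to all indices. The left side of (R4) is $(1+\pi+\pi^2)T$, where
$$T=(q^{12}_{12}-q^{21}_{21})(q^{31}_{32}-q^{13}_{23}).$$
Put
$$X=q^{12}_{12}q^{31}_{31}q^{31}_{12},\quad X'=q^{12}_{13}q^{12}_{32}q^{31}_{32},\quad Y=q^{21}_{21}q^{13}_{21}q^{13}_{13},\quad Y'=q^{21}_{23}q^{21}_{31}q^{13}_{23}.$$

Suppose $v_1\sim x_2$. Exactly one of the two cyclic orders of $x_1,x_2,x_3$ holds at $v_1$, so (18) gives
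$$q^{12}_{12}q^{31}_{32}=X+X',\qquad q^{21}_{21}q^{13}_{23}=Y+Y'.$$
In the same way, the two cyclic orders of $v_1,v_2,v_3$ at $x_2$ give
$$q^{12}_{12}q^{13}_{23}=\pi X+\pi^{-1}Y',\qquad q^{21}_{21}q^{31}_{32}=\pi Y+\pi^{-1}X'.$$
If $v_1\not\sim x_2$, every term in these four identities is zero. In both cases
$$T=(1-\pi)(X+Y)+(1-\pi^{-1})(X'+Y').$$
This is killed by $1+\pi+\pi^2$. So (R4) holds, and Theorem 3 follows. ∎
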